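# Classification of orbifold data in ribbon categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the special orbifold data of Carqueville–Runkel–Schaumann in an arbitrary idempotent complete ribbon category $\mathcal B$. Every such datum is automatically unital, rigid and pivotal. Morita classes of orbifold data correspond to separable spherical categories over $\mathcal B$ of non-zero dimension, and Wilson lines form the relative centre. For $\mathcal B$ fusion this becomes a classification by spherical multifusion categories with a central functor. For non-semisimple modular categories we show that orbifolds are again modular and Witt equivalent to the original category, but that an orbifold cannot always be undone, even over $\mathbb C$.

## 1 Introduction and summary

An orbifold datum is the input for a state sum carried out inside a defect TQFT [CRS1]. For Reshetikhin–Turaev theories, Carqueville, Runkel and Schaumann [CRS] expressed special orbifold data as tuples $\mathcal A=(A,T,\alpha,\bar\alpha,\psi,\phi)$ in a ribbon category $\mathcal B$. Their two main theorems produce such data from spherical fusion categories and from $G$-crossed extensions. A third family comes from commutative algebras. They also propose to think of orbifold data as internal spherical fusion categories [CRS, Rem. 4.3].

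For a modular fusion category $\mathcal C$, the possible results of orbifolding are now understood. Mulevičius and Runkel [MR] constructed a modular category $\mathcal C_{\mathcal A}$ of Wilson lines, and the orbifold TQFT is its Reshetikhin–Turaev theory [CMRSS]. Mulevičius [Mu] proved that the categories $\mathcal C_{\mathcal A}$ are exactly those Witt equivalent to $\mathcal C$. For $G$-crossed extensions, $\mathcal C_{\mathcal A}$ is the equivariantisation [HPRW, CH].

These results do not classify the data themselves. The axioms mention neither a unit nor duals for the product defined by $T$. In [Mu], unitality is obtained after replacing $\mathcal A$ by another datum with the same Wilson lines. Carqueville and Müller [CM, Sect. 5] point out the difficulty of deducing a pivotal structure from the axioms, already for $\mathcal B=\mathrm{vect}$.

Our first main result (Theorems 3.5 and 3.7) gives the classification, with no finiteness, semisimplicity or non-degeneracy assumption. The terms are defined in Section 2.

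**Theorem A.** Let $\mathcal B$ be an idempotent complete ribbon category. Morita classes of special orbifold data in $\mathcal B$ are in bijection with equivalence classes of separable spherical categories $\mathcal F$ over $\mathcal B$ whose dimension is a non-zero scalar. Here $\mathcal F$ is the category of $A$-modules, its dimension is $\phi^{-2}$, and $\mathcal B_{\mathcal A}\simeq Z_{\mathcal B}(\mathcal F)^{\mathrm{rev}}$ as ribbon categories.

This contains the three constructions of [CRS] and supplies their common converse. In the fusion case the statement becomes elementary (Theorem 4.1).

**Theorem B.** Let $\mathcal B$ be a ribbon fusion category over an algebraically closed field of characteristic zero. Simple orbifold data in $\mathcal B$ are classified up to Morita equivalence by indecomposable pivotal multifusion categories $\mathcal F$, with a braided pivotal functor $\mathcal B\to Z(\mathcal F)$ and a non-degenerate spherical weight $\tau$ such that $\tau(\mathrm{id}_{\mathbb 1})\neq0$.

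As an application we answer the question about the $\mathrm E_7$ algebra at the end of [CRS].

It is natural to ask whether the theorem of [Mu] holds without semisimplicity. One implication does, and the other fails (Theorems 5.1 and 5.4).

**Theorem C.** If $\mathcal A$ is a simple orbifold datum in a not necessarily semisimple modular category $\mathcal C$, then $\mathcal C_{\mathcal A}$ is modular and Witt equivalent to $\mathcal C$. There are modular categories $\mathcal C,\mathcal D$ over $\mathbb C$ such that $\mathcal C$ is an orbifold of $\mathcal D$, but $\mathcal D$ is not an orbifold of $\mathcal C$.

Theorem C concerns categories. We do not construct non-semisimple orbifold TQFTs.

Several ingredients come from earlier work. Our traces are a form of the module traces of Schaumann [Sc] and the pivotal module categories of Shimizu [Sh2]. Module tensor categories with spherical states were studied by Henriques, Penneys and Tener [HPT1, HPT2]. Stroiński [St] obtained units of semigroup categories from adjunctions. The category of module endofunctors in Section 3.2 is close to the interface category of [MR, Mu], and the averaging in Section 5 is modelled on [MR].

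## 2 Orbifold data and spherical categories

**Conventions.** Categories are additive, linear over a field $\Bbbk$, and idempotent complete. We fix a strict ribbon category $\mathcal B$ with $\mathrm{End}(\mathbb 1)=\Bbbk$. In the braiding $c_{X,Y}$, the $X$-line crosses over the $Y$-line. The duality maps of a pivotal category are
$$\mathrm{ev}\colon X^*\otimes X\to\mathbb 1,\quad \mathrm{coev}\colon\mathbb 1\to X\otimes X^*,\quad \widetilde{\mathrm{ev}}\colon X\otimes X^*\to\mathbb 1,\quad \widetilde{\mathrm{coev}}\colon\mathbb 1\to X^*\otimes X .$$
We write $\mathrm{tr}^l,\mathrm{tr}^r$ for the left and right traces and $\mathrm{ptr}^l_X,\mathrm{ptr}^r_X$ for the partial traces. Module functors and transformations are called *$\mathcal B$-linear*.

### 2.1 Bimodules and traces

A *weighted algebra* $(A,\omega)$ is a non-zero symmetric Frobenius algebra in $\mathcal B$ with $\mu\circ\Delta=\mathrm{id}$, together with an invertible $\omega\in\mathrm{End}_{AA}(A)$. Through any action of $A$, the weight $\omega$ induces an endomorphism of a module. Tensor products over $A$ are images of the usual projectors, and we regard maps between them as morphisms in $\mathcal B$ which absorb these projectors.

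For a bimodule $X$ between weighted algebras, $X^*$ is a two-sided adjoint. The adjunction maps are those of $\mathcal B$ composed with projectors, and they define a pivotal bicategory [CR]. Let $\omega_s$ and $\omega_t$ be induced by the right and left action on $X$. We always use the rescaled pivotal structure with adjunction maps
$$\mathrm{ev}\circ\omega_s^{-1},\qquad \omega_s\circ\mathrm{coev},\qquad \widetilde{\mathrm{ev}}\circ\omega_t^{-1},\qquad \omega_t\circ\widetilde{\mathrm{coev}}. \tag{2.1}$$

The left $A$-modules form a right $\mathcal B$-module category $A\text{-mod}$, with $M\triangleleft X=M\otimes X$. Every module $M$ is naturally a retract of $A\triangleleft M$. Hence $\mathcal B$-linear functors between such categories are given by bimodules, and $\mathcal B$-linear transformations by bimodule maps. In particular $\mathcal E:=\mathrm{End}_{\mathcal B}(A\text{-mod})$ is pivotal. We write $G^\dagger$ for the adjoint of $G$.

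**Definition 2.1.** Let $\mathcal F\ne0$ be a right $\mathcal B$-module category with internal Homs, $\mathrm{Hom}(M\triangleleft X,N)\cong\mathrm{Hom}(X,[M,N])$.

(i) A *trace* on $\mathcal F$ is a family $t_M\colon[M,M]\to\mathbb 1$ such that the pairings
$$[M,N]\otimes[N,M]\longrightarrow[M,M]\xrightarrow{\ t_M\ }\mathbb 1$$
are non-degenerate and symmetric. Symmetric means that the pairings for $(M,N)$ and $(N,M)$ induce the same isomorphism $[N,M]\cong[M,N]^*$.

(ii) An object $m$ is a *generator* if every object is a retract of some $m\triangleleft X$, and $\mu\circ\Delta$ is invertible for the symmetric Frobenius algebra $([m,m],t_m)$. We call $\mathcal F$ *separable* if it has a generator.

For $f\colon M\triangleleft X\to M$ we write $t_M(f)\colon X\to\mathbb 1$ for the induced morphism. By symmetry, $t$ is cyclic. By non-degeneracy, $u\in\mathrm{End}(M)$ vanishes if $t_M(u\circ f)=0$ for all $X$ and $f$.

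**Lemma 2.2.** Weighted algebras up to isomorphism correspond to triples $(\mathcal F,t,m)$ with $m$ a generator, up to equivalence. The triple of $(A,\omega)$ is $\mathcal F=A\text{-mod}$, $m=A$ and
$$t_M(f)=\mathrm{ptr}^l_M(\omega\circ f),\tag{2.2}$$
with the partial trace taken in $\mathcal B$.

*Proof.* In $A\text{-mod}$ we have $[M,N]=M^*\otimes_AN$. Up to $\omega$, the pairings defined by (2.2) are restrictions of the duality pairing of $M^*\otimes N$ with $N^*\otimes M$. The two projectors are dual to each other because $A$ is symmetric, so $t$ is a trace. Moreover $t_A=\varepsilon\circ\omega$, and this Frobenius form has $\mu\circ\Delta=\omega^{-1}$.

Conversely, put $A=[m,m]$ and $\omega=(\mu\circ\Delta)^{-1}$, and replace the counit by $t_m\circ\omega^{-1}$. This is a weighted algebra. The functor $[m,-]$ is fully faithful on the objects $m\triangleleft X$ and sends them to the free modules, so it is an equivalence $\mathcal F\to A\text{-mod}$. The composition $[M,m]\otimes[m,M]\to[M,M]$ is the split epimorphism $M^*\otimes M\to M^*\otimes_AM$. By symmetry, $t_M$ is therefore determined by $t_m$, and hence is given by (2.2). ∎

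**Lemma 2.3.** Let $G$ be a $\mathcal B$-linear functor between module categories of weighted algebras. For $f\colon GM\triangleleft X\to GM$ put $\mathrm{ptr}_G(f)=\mathrm{ev}\circ G^\dagger(f)\circ\widetilde{\mathrm{coev}}\colon M\triangleleft X\to M$. Then
$$t_{GM}(f)=t_M(\mathrm{ptr}_Gf).\tag{2.3}$$
Given the adjunction $G^\dagger\dashv G$, no other $\mathcal B$-linear adjunction $G\dashv G^\dagger$ has this property.

*Proof.* By (2.1), $\mathrm{ptr}_G$ is the left partial trace in $\mathcal B$ over the bimodule $G$, with $\omega_t\omega_s^{-1}$ inserted. Together with (2.2) this gives (2.3).

Any other adjunction differs by a $\mathcal B$-linear automorphism $\xi$ of $G$. If it also satisfies (2.3), then $t_{GM}(\xi_M\circ f)=t_{GM}(f)$ for all $f$, so $\xi=\mathrm{id}$. ∎

### 2.2 Orbifold data

We recall [CRS, Def. 3.4], with the numbering of [MR]. Only $\omega=\psi^2$ and $\kappa=\phi^{-2}$ enter the axioms. We work with these and do not record square roots, which always exist if $\mathcal B$ is finite and $\Bbbk$ is algebraically closed.

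An *orbifold datum* consists of a weighted algebra $(A,\omega)$, a scalar $\kappa\in\Bbbk^\times$, an $A$-$(A\otimes A)$-bimodule $T$, and $A$-$A^{\otimes3}$-bimodule maps
$$\alpha\colon T_{x,yz}\otimes_{yz}T_{y,z}\to T_{xy,z}\otimes_{xy}T_{x,y},\qquad \bar\alpha\colon T_{xy,z}\otimes_{xy}T_{x,y}\to T_{x,yz}\otimes_{yz}T_{y,z}.$$
The left action on $T$ has number $0$ and the right actions have numbers $1,2$. The symbol $T_{x,y}$ denotes a copy of $T$ whose actions $0,1,2$ are named $xy,x,y$. The six names are the six sheets at a vertex, and $\omega_x$ is the weight applied on sheet $x$.

For $\beta\in\mathrm{End}(T\otimes T)$, put $c^+=c_{T,T^*}$, $c^-=c_{T^*,T}^{-1}$ and
$$\begin{aligned}
\beta'&=(\mathrm{ev}\otimes1\otimes1)(1\otimes\beta\otimes1)(1\otimes1\otimes\mathrm{coev})&&\colon T^*\otimes T\to T\otimes T^*,\\
\beta''&=(1\otimes1\otimes\widetilde{\mathrm{ev}})(1\otimes\beta\otimes1)(\widetilde{\mathrm{coev}}\otimes1\otimes1)&&\colon T\otimes T^*\to T^*\otimes T,\\
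\beta^\pm&=(1\otimes1\otimes\widetilde{\mathrm{ev}})(1\otimes c^\pm\otimes1)(\beta\otimes1\otimes1)(1\otimes\mathrm{coev}\otimes1)&&\colon T\otimes T^*\to T\otimes T^*,
\end{aligned}$$
using the duality maps of $\mathcal B$. The axioms are as follows. Inverses refer to the relative tensor products over the sheet shared by the two lines.

- **(O1)** $(\alpha\otimes1)(1\otimes c_{T,T}^{-1})(\alpha\otimes1)=(1\otimes\alpha)(\alpha\otimes1)(1\otimes1\otimes\omega_0)(1\otimes\alpha)$.
- **(O2,3)** $\omega_{xy}\alpha$ and $\omega_{yz}\bar\alpha$ are mutually inverse.
- **(O4,5)** $\omega_z\alpha^-$ and $\omega_x\bar\alpha^+$ are mutually inverse.
- **(O6,7)** $\omega_y\alpha'$ and $\omega_{xyz}\bar\alpha''$ are mutually inverse.
- **(O8)** For $\{i,j,l\}=\{0,1,2\}$, the $T$-loop with $\omega_j\omega_l$ inserted and an $A$-line attached by action $i$ equals $\kappa\cdot\varepsilon\circ\omega$.

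In $\mathcal B$, the dual of $\alpha'$ is $\alpha''$ and the dual of $\bar\alpha''$ is $\bar\alpha'$. So (O6,7) is equivalent to

- **(O6,7)\*** $\omega_{xyz}\alpha''$ and $\omega_y\bar\alpha'$ are mutually inverse.

An *isomorphism* of orbifold data consists of isomorphisms of $(A,\omega)$ and of $T$ which intertwine $\alpha$. The *Morita transport* along an invertible $A$-$A'$-bimodule $X$ [CRS, Sect. 3.3] replaces $T$ by $X^*\otimes_AT\otimes_{AA}(X\otimes X)$, transports $\omega_{xy}\alpha$ and its inverse, and chooses $\omega'$ such that $X\otimes_{A'}-$ preserves traces. Two data are *Morita equivalent* if one is isomorphic to a Morita transport of the other.

### 2.3 Spherical categories over $\mathcal B$

Let $\mathcal F$ be monoidal. An object $Z$ of its centre $Z(\mathcal F)$ has a half-braiding $\gamma^Z_M\colon M\otimes Z\to Z\otimes M$, and $c_{W,Z}=\gamma^Z_W$. Given a braided functor $\Phi\colon\mathcal B\to Z(\mathcal F)$, we put $M\triangleleft X=M\otimes\Phi X$ and $\sigma_{M,X}=\gamma^{\Phi X}_M$. The *relative centre* $Z_{\mathcal B}(\mathcal F)$ is the full subcategory of those $Z$ with $\gamma^Z_{\Phi X}=\sigma_{Z,X}^{-1}$ for all $X$.

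**Definition 2.4.** A *spherical category over $\mathcal B$* is a pivotal category $\mathcal F$ with a braided pivotal functor $\Phi\colon\mathcal B\to Z(\mathcal F)$ and a trace $t$ such that
$$t_{M\otimes N}(f)=t_N\big(\mathrm{ptr}^l_Mf\big)=t_M\big(\mathrm{ptr}^r_N(f\circ(1\otimes\sigma_{N,X}^{-1}))\big)\tag{2.4}$$
for all $f\colon M\otimes N\otimes\Phi X\to M\otimes N$.

If $m$ is a generator, the weight of $[m,m]$ is an endomorphism $\omega$ of $m$. The *dimension* of $\mathcal F$ is $\mathrm{Dim}_{\mathcal B}\mathcal F=\mathrm{tr}^r(\omega)\in\mathrm{End}(\mathbb 1)$. *Equivalences* are monoidal equivalences compatible with $\Phi$, $\sigma$ and $t$.

The unit of $\mathcal F$ need not be simple. For separable $\mathcal F$, Lemma 2.3 shows that (2.4) says precisely that the two functors
$$\mathcal F\to\mathcal E,\ \ M\mapsto L_M=M\otimes-,\qquad\qquad \mathcal F^{\otimes\mathrm{op}}\to\mathcal E,\ \ N\mapsto R_N=-\otimes N\tag{2.5}$$
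are pivotal.

**Lemma 2.5.** The dimension does not depend on the generator.

*Proof.* Let $m,m'$ be generators, with weighted algebras $(A,\omega)$ and $(A',\omega')$. The invertible bimodule $X=[m,m']$ induces a trace-preserving equivalence. By (2.3) its left dimension is the identity. As $X$ is invertible, so is its right dimension.

Let $p$ be the projector on $m\triangleleft X=A\otimes X$ with image $m'$. By (2.1), the statement about the right dimension reads $\mathrm{ptr}^r_X(p\circ(1\otimes\omega'))=\omega$. Since $\Phi$ is pivotal, taking $\mathrm{tr}^r$ in $\mathcal F$ gives $\mathrm{tr}^r(\omega')=\mathrm{tr}^r(\omega)$. ∎

## 3 The classification

### 3.1 The axioms in terms of functors

Fix $(A,\omega)$, and let $\mathcal F=A\text{-mod}$ and $m=A$. A bimodule $T$ defines a product
$$M\odot N=T\otimes_{A\otimes A}(M\otimes N),$$
where action $2$ reaches $N$ by passing over $M$. This functor is *bilinear*: it has module structures
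$$l\colon(M\triangleleft X)\odot N\cong(M\odot N)\triangleleft X,\qquad r\colon M\odot(N\triangleleft Y)\cong(M\odot N)\triangleleft Y,$$
and on $(M\triangleleft X)\odot(N\triangleleft Y)$, applying $r$ and then $l$ equals applying $l$, then $r$, then $c_{Y,X}$.

As in Section 2.1, every bilinear functor arises in this way from $T=m\odot m$. Bimodule maps $\alpha$ correspond to transformations $M\odot(N\odot P)\to(M\odot N)\odot P$ which are $\mathcal B$-linear in each variable. Assume (O2,3), and let $a$ be the natural isomorphism given by $\omega_{xy}\alpha$.

Put $L=m\odot-$ and $R=-\odot m$. They are given by $T$ with the actions $(0,2)$ and $(0,1)$, respectively. Their endomorphisms $L_\omega=\omega\odot-$ and $R_\omega=-\odot\omega$ are $\omega_1$ and $\omega_2$.

Let $u\colon JX\to YJ$ be a natural isomorphism, where $X$ and $Y$ have two-sided adjoints. It has a mate $u'\colon Y^\dagger J\to JX^\dagger$, formed with $\mathrm{ev}_Y$ and $\mathrm{coev}_X$. Its inverse has a mate $(u^{-1})''\colon JX^\dagger\to Y^\dagger J$, formed with $\widetilde{\mathrm{coev}}_Y$ and $\widetilde{\mathrm{ev}}_X$. We call $u$ *rotatable* if these two mates are mutually inverse. We also need
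$$\begin{aligned}
b_{U,V}&=(\widetilde{\mathrm{ev}}^R_U\odot1)\circ a\circ(1\odot\mathrm{coev}^L_V)&&\colon R^\dagger U\odot V\to U\odot L^\dagger V,\\
\bar b_{U,V}&=(1\odot\widetilde{\mathrm{ev}}^L_V)\circ a^{-1}\circ(\mathrm{coev}^R_U\odot1)&&\colon U\odot L^\dagger V\to R^\dagger U\odot V .
\end{aligned}$$

**Lemma 3.1.**

(i) (O1) is the pentagon identity for $a$.

(ii) (O4,5) holds if and only if $b$ and $\bar b$ are mutually inverse.

(iii) (O6,7) holds if and only if $a\colon M\odot RN\to R(M\odot N)$ is rotatable, and if and only if $a^{-1}\colon LM\odot N\to L(M\odot N)$ is rotatable.

(iv) One always has $\widetilde{\mathrm{ev}}\circ L_\omega L^\dagger\circ\mathrm{coev}=\widetilde{\mathrm{ev}}\circ R_\omega R^\dagger\circ\mathrm{coev}$. The three cases of (O8) are
$$\widetilde{\mathrm{ev}}\circ L_\omega L^\dagger\circ\mathrm{coev}=\kappa,\qquad \mathrm{ev}\circ R^\dagger R_\omega\circ\widetilde{\mathrm{coev}}=\kappa,\qquad \mathrm{ev}\circ L^\dagger L_\omega\circ\widetilde{\mathrm{coev}}=\kappa.\tag{3.1}$$

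*Proof.* For (i), write the pentagon for $w(x(yz))\to((wx)y)z$ in terms of $\alpha$. The two-step path carries the factor $\omega_{wx}\omega_{wxy}$ and the three-step path carries $\omega_{xy}\omega_{wx}\omega_{wxy}$. Cancelling common factors gives (O1).

For (ii) and (iii), a mate is obtained by bending $T$-lines in $\mathcal B$ and inserting the weights (2.1). Projectors on inner regions are absorbed, because $\alpha$ and $\bar\alpha$ are bimodule maps. The result is
$$\begin{aligned}
&\text{for }R\colon&& a'=\omega_y\alpha',&&(a^{-1})''=\omega_{xyz}\bar\alpha'',\\
&\text{for }L\colon&&(a^{-1})'=\omega_y\bar\alpha',&&a''=\omega_{xyz}\alpha'',\\
&&& b=\omega_z\alpha^-,&&\bar b=\omega_x\bar\alpha^+ .
\end{aligned}$$
Indeed, in each case the evaluation contributes $\omega_{xy}^{-1}$ or $\omega_{yz}^{-1}$, which cancels the weight in $a$ or $a^{-1}$. The coevaluation contributes the displayed weight. The first four mates are planar. In $b$ and $\bar b$, the line representing $L$ belongs to the second argument of $\odot$ and so passes over the line representing $R$. This gives the crossings $c^-$ and $c^+$. Now use (O6,7)\* for the statement about $L$.

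For (iv), both sides of the first equality are the $T$-loop with $\omega_1\omega_2\omega_0^{-1}$ inserted. The other two expressions are the loops with $\omega_0\omega_2\omega_1^{-1}$ and $\omega_0\omega_1\omega_2^{-1}$. ∎

### 3.2 The unit

Now fix an orbifold datum. Let $\mathcal M$ be the monoidal category of endofunctors $G$ of $\mathcal F$ with natural isomorphisms $GM\odot N\cong G(M\odot N)$ compatible with $a$. We do not require $\mathcal B$-linearity here. Each $L_P=P\odot-$ lies in $\mathcal M$, and $G\circ L_P\cong L_{GP}$ in $\mathcal M$.

**Proposition 3.2.** The functor $\mathcal F\to\mathcal M$, $P\mapsto L_P$, is an equivalence. Hence $(\mathcal F,\odot,a)$ has a unit. Moreover, $m$ has a two-sided dual.

*Proof.* A right adjoint of a module functor has a lax module structure given by mates, and a left adjoint has an oplax one. In both cases the adjunction maps are compatible with it [Ke]. By Lemma 3.1(iii), the two structures on $L^\dagger$ are mutually inverse. Thus $L^\dagger\in\mathcal M$, and all four adjunction maps lie in $\mathcal M$.

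*Faithful.* For $h\colon P\odot m\to Q\odot m$ put
$$\langle h\rangle=\mathrm{ev}^R_Q\circ R^\dagger(h)\circ\widetilde{\mathrm{coev}}^R_P\colon P\to Q .$$
By the second identity in (3.1), $\langle f\odot\omega\rangle=\kappa f$. So $L_f$ determines $f$.

*Full.* Naturality of $a$ and the zigzag identities for $R$ give
$$\begin{aligned}
b_{RP,N}\circ(\widetilde{\mathrm{coev}}^R_P\odot1_N)&=a\circ(1_P\odot\mathrm{coev}^L_N),\\
(\mathrm{ev}^R_Q\odot1_N)\circ\bar b_{RQ,N}&=(1_Q\odot\widetilde{\mathrm{ev}}^L_N)\circ a^{-1}.
\end{aligned}$$
Insert $\bar b\circ b=\mathrm{id}$ into $\langle h\rangle\odot1_N$ and use naturality of $b$. We obtain
$$\langle h\rangle\odot1_N=(1_Q\odot\widetilde{\mathrm{ev}}^L_N)\circ a^{-1}\circ(h\odot1_{L^\dagger N})\circ a\circ(1_P\odot\mathrm{coev}^L_N).\tag{3.2}$$
Let $\xi\colon L_P\to L_Q$ be a morphism in $\mathcal M$, and take $h=\xi_m\circ(1_P\odot\omega)$. Then
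$$a^{-1}\circ(h\odot1)\circ a=\xi_{LL^\dagger N}\circ\big(1_P\odot(\omega\odot1)\big).$$
By naturality of $\xi$ and the first identity in (3.1), the right-hand side of (3.2) is $\kappa\,\xi_N$. Thus $\xi=L_{\kappa^{-1}\langle h\rangle}$.

*Essentially surjective.* By the third identity in (3.1), $\mathrm{Id}$ is a retract in $\mathcal M$ of $L^\dagger L\cong L_{L^\dagger m}$. The corresponding idempotent comes from $\mathcal F$ and splits there. So $\mathrm{Id}\cong L_{\mathbb 1}$ for some object $\mathbb 1$, and then $G\cong L_{G\mathbb 1}$ for every $G\in\mathcal M$.

The equivalence intertwines $(\odot,a)$ with composition, so $\mathbb 1$ is a unit. The dual of $m$ corresponds to $L^\dagger$. ∎

From now on we write $\otimes$ for $\odot$. The next lemma is well known, cf. [BJS].

**Lemma 3.3.** For a monoidal category $\mathcal F$, the following are equivalent: a $\mathcal B$-module structure for which $\otimes$ is bilinear and $a$ is $\mathcal B$-linear in each variable; a braided functor $\Phi\colon\mathcal B\to Z(\mathcal F)$.

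*Proof.* The unit constraints are $\mathcal B$-linear. Indeed, after tensoring with $\mathbb 1$ they are composites of $a^{\pm1}$ and the isomorphism $\mathbb 1\otimes\mathbb 1\cong\mathbb 1$.

Put $\Phi X=\mathbb 1\triangleleft X$. Then $r$ and $l$ give isomorphisms $M\otimes\Phi X\cong M\triangleleft X\cong\Phi X\otimes M$, whose composite we call $\sigma_{M,X}$. Linearity of $a$ in the outer variables identifies $r$ and $l$ with associators, and makes $\Phi$ monoidal. Linearity in the middle variable says that $\sigma_{-,X}$ is a half-braiding. The relation between $l$ and $r$ gives multiplicativity in $X$ and $\sigma_{\Phi Y,X}=\Phi(c_{Y,X})$. Conversely, given $\Phi$, these formulas define $l$ and $r$. ∎

### 3.3 The spherical structure

**Proposition 3.4.** The category $\mathcal F$ of an orbifold datum has a unique pivotal structure for which $(\mathcal F,\Phi,t)$ is spherical over $\mathcal B$. Its dimension is $\kappa$.

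*Proof.* Every object is a retract of some $m\otimes\Phi X$, so $\mathcal F$ is rigid. The functors (2.5) are faithful and monoidal. Let $j$ be the pivotal structure of $\mathcal E$.

Consider the objects $M$ for which $j_{L_M}\colon L_M\to L_M^{**}\cong L_{M^{**}}$ is the image of a morphism $p^L_M\colon M\to M^{**}$. They form a class closed under tensor products and retracts, since $j$ is monoidal and natural. This class contains $m$, because all four adjunction maps of $L$ come from $\mathcal F$ by Proposition 3.2.

The class also contains $\Phi X$. The monoidal functor $X\mapsto L_{\Phi X}$ sends $X$ to $N\mapsto X\otimes N$, with $A$ acting over $X$. If we use the duality maps coming from $\mathcal B$, the two sides of (2.3) differ only in the position of the arc which closes $X$. They are isotopic ribbon graphs. By Lemma 2.3 this functor is pivotal, so $p^L_{\Phi X}$ is the image of the pivotal structure of $\mathcal B$.

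Thus $p^L$ is defined on all objects. By faithfulness it is natural and monoidal, so it is the unique pivotal structure making $M\mapsto L_M$ pivotal. The same argument applies to $N\mapsto R_N$. It uses the rotatability for $R$ in Lemma 3.1(iii), and the identification of $\mathcal F^{\otimes\mathrm{op}}$ with the left module endofunctors of $\mathcal F$. We obtain a second pivotal structure $p^R$, which agrees with $p^L$ on all $\Phi X$.

To compare the two at $m$, fix a left dual $(m^*,\mathrm{ev},\mathrm{coev})$ and take $L^\dagger=m^*\otimes-$ and $R^\dagger=-\otimes m^*$. Let $\widetilde{\mathrm{ev}}^{p}$ and $\widetilde{\mathrm{coev}}^{p}$ be the remaining duality maps determined by a pivotal structure $p$. Suppressing associators, $b$ and $\bar b$ are endomorphisms of $U\otimes m^*\otimes V$ which act on $m^*$ by
$$(\mathrm{ev}\otimes1)(1\otimes\mathrm{coev})=\mathrm{id}\qquad\text{and}\qquad(1\otimes\widetilde{\mathrm{ev}}^{p^L})(\widetilde{\mathrm{coev}}^{p^R}\otimes1).$$
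So $\bar b=b^{-1}$ means exactly that $p^L_m=p^R_m$. Hence $p^L=p^R$ everywhere. Both functors (2.5) are now pivotal, which is (2.4).

Finally, the first identity in (3.1) reads $L_{\mathrm{tr}^r(\omega)}=\kappa$. ∎

**Theorem 3.5.** The assignment $\mathcal A\mapsto(\mathcal F,m)$ is a bijection from isomorphism classes of orbifold data in $\mathcal B$ to equivalence classes of spherical categories over $\mathcal B$ with a generator and with dimension in $\Bbbk^\times\cdot\mathrm{id}_{\mathbb 1}$. Two orbifold data are Morita equivalent if and only if their spherical categories are equivalent.

*Proof.* Let $(\mathcal F,m)$ be given, with dimension $\kappa\in\Bbbk^\times$. By Lemma 2.2, $\mathcal F=A\text{-mod}$ for a weighted algebra $(A,\omega)$. By Lemma 3.3, the tensor product comes from $T=[m,m\otimes m]$. The associator and its inverse define $\alpha$ and $\bar\alpha$ satisfying (O1) and (O2,3).

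The functors (2.5) are pivotal, so the six mates in Lemma 3.1 can be computed with the duality maps of $\mathcal F$. By the zigzag identities they all reduce to associativity constraints. This proves (O4,5) and (O6,7).

The first equality in Lemma 3.1(iv) reads $L_{\mathrm{tr}^r(\omega)}=R_{\mathrm{tr}^l(\omega)}$, so $\mathrm{tr}^l(\omega)=\mathrm{tr}^r(\omega)=\kappa$. The three expressions in (3.1) are $L_{\mathrm{tr}^r(\omega)}$, $R_{\mathrm{tr}^r(\omega)}$ and $L_{\mathrm{tr}^l(\omega)}$. Thus (O8) holds.

This construction is inverse to that of Propositions 3.2 and 3.4. In both directions $(A,\omega,T,\alpha)$ and $(\mathcal F,t,m,\otimes,a)$ determine each other, and the unit, $\Phi$ and the pivotal structure are determined by these data.

Replacing $m$ by another generator $m'$ is the Morita transport along $[m,m']$, and every Morita transport arises in this way. By Lemma 2.5 it leaves $\kappa$ unchanged. ∎

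**Example 3.6.** The three families of [CRS] are recovered as follows.

(i) For a spherical fusion category $\mathcal S$, take $\mathcal B=\mathrm{vect}$, $\mathcal F=\mathcal S^{\mathrm{op}}$, and let $m$ be the sum of the simple objects. Then $\omega$ is given by their dimensions and $\kappa=\dim\mathcal S$.

(ii) For a $G$-crossed extension $\mathcal F=\bigoplus_g\mathcal B_g$, take $m=\bigoplus_gm_g$ with $m_g\in\mathcal B_g$ of non-zero dimension. Then $A=\bigoplus_gm_g^*\otimes m_g$, the weight is $\dim(m_g)^{-1}$ on the $g$-th summand, and $\kappa=|G|$.

(iii) For commutative $A$, take $\mathcal F=A\text{-mod}$ with $\otimes_A$ and $m=\mathbb 1$. Then $\omega=\mathrm{id}$ and $\kappa=1$.

### 3.4 Wilson lines

The category $\mathcal B_{\mathcal A}$ is defined in [MR, Sect. 3]; see [HPRW, Sect. 3] for general $\mathcal B$. After absorbing the $\psi$-insertions into the crossings, the definition reads as follows in the language of Section 3.1.

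An object is a functor $G\in\mathcal E$ with isomorphisms
$$s_1\colon G(M\otimes N)\to GM\otimes N,\qquad s_2\colon G(M\otimes N)\to M\otimes GN,$$
which are $\mathcal B$-linear in both variables, make $G$ an $\mathcal F$-$\mathcal F$-bimodule functor, and are rotatable. The tensor product and pivotal structure are those of $\mathcal E$. The braiding of $G$ with $H$ is obtained from
$$GH(M\otimes N)\to G(HM\otimes N)\to HM\otimes GN\to H(M\otimes GN)\to HG(M\otimes N)\tag{3.3}$$
by closing the $T$-line to a loop and multiplying by $\kappa^{-1}$. The datum is *simple* if the unit of $\mathcal B_{\mathcal A}$ has endomorphism ring $\Bbbk$.

**Theorem 3.7.** The functor $Z\mapsto L_Z$ is an equivalence of ribbon categories $Z_{\mathcal B}(\mathcal F)^{\mathrm{rev}}\to\mathcal B_{\mathcal A}$.

*Proof.* Since $\mathcal F$ has a unit, its bimodule endofunctors are the $L_Z$ with $Z\in Z(\mathcal F)$. Here $s_1$ is the associator and $s_2=(\gamma^Z_M)^{-1}\otimes1_N$. Linearity in both variables amounts to $\mathcal B$-linearity of $\gamma^Z\colon R_Z\to L_Z$, that is, to $\gamma^Z_{\Phi X}=\sigma_{Z,X}^{-1}$.

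Rotatability is automatic. The map $s_1$ is the associator for $L_Z$, the map $s_2$ becomes the associator for $R_Z$ under $\gamma^Z$, and the functors (2.5) are pivotal. We thus have a pivotal equivalence. For $G=L_Z$ and $H=L_W$, the map (3.3) is $(\gamma^Z_W)^{-1}\otimes1_{M\otimes N}$. The loop contributes $\kappa$, so the braiding is the reverse of that of the centre.

We also check that the twists $\theta^l=\mathrm{ptr}^l(\gamma^Z_Z)$ and $\theta^r=\mathrm{ptr}^r(\gamma^Z_Z)$ agree, so that both categories are ribbon. For $f\colon Z\triangleleft X\to Z$ put $g=(1\otimes f)(\gamma^Z_Z\otimes1)$. Since $Z\in Z_{\mathcal B}(\mathcal F)$, we have $g\circ(1\otimes\sigma_{Z,X}^{-1})=\gamma^Z_Z\circ(f\otimes1)$. Applying (2.4) to $g$ and using cyclicity gives $t_Z(\theta^l\circ f)=t_Z(\theta^r\circ f)$. Hence $\theta^l=\theta^r$. ∎

## 4 Ribbon fusion categories

In this section $\Bbbk$ is algebraically closed of characteristic zero and $\mathcal B$ is ribbon fusion.

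For a multifusion category write $\mathbb 1=\bigoplus_i\mathbb 1_i$ with $\mathbb 1_i$ simple, and $\mathcal F_{ij}=\mathbb 1_i\otimes\mathcal F\otimes\mathbb 1_j$. If $\mathcal F$ is pivotal, a *spherical weight* is a linear map $\tau\colon\mathrm{End}(\mathbb 1)\to\Bbbk$ with $\tau\circ\mathrm{tr}^l=\tau\circ\mathrm{tr}^r$. It is *non-degenerate* if all $\tau_i=\tau(\mathrm{id}_{\mathbb 1_i})$ are non-zero.

**Theorem 4.1.** Morita classes of simple orbifold data in $\mathcal B$ are in bijection with equivalence classes of triples $(\mathcal F,\Phi,\tau)$, where $\mathcal F$ is an indecomposable pivotal multifusion category, $\Phi\colon\mathcal B\to Z(\mathcal F)$ is braided and pivotal, and $\tau$ is a non-degenerate spherical weight with $\tau(\mathrm{id}_{\mathbb 1})\neq0$. One has
$$\phi^{-2}=\tau(\mathrm{id}_{\mathbb 1})\,\frac{\dim\mathcal F_{11}}{\dim\mathcal B}.\tag{4.1}$$
General orbifold data are the direct sums of simple ones with the same value of $\phi^2$.

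*Proof.* The category $A\text{-mod}$ is finitely semisimple, so $\mathcal F$ is multifusion. By Theorem 3.7, the datum is simple if and only if $\mathcal F$ is indecomposable. It remains to describe the traces, prove separability, and compute the dimension.

*Traces.* As $\mathcal B$ is semisimple, a trace is determined by the scalars $t_M(f)$ for $f\in\mathrm{End}(M)$. Symmetry amounts to cyclicity together with $t_{M\triangleleft X}=t_M\circ\mathrm{ptr}^r_X$. Non-degeneracy means that $t(M):=t_M(\mathrm{id})\neq0$ for simple $M$. Condition (2.4) only needs to be imposed for $X=\mathbb 1$.

Taking $M$ or $N$ to be $\mathbb 1$ in (2.4) shows that $t_M=\tau\circ\mathrm{tr}^l=\tau\circ\mathrm{tr}^r$ for $\tau=t_{\mathbb 1}$. Conversely, for a non-degenerate spherical weight this formula defines a trace satisfying (2.4), because simple objects have non-zero left and right dimensions.

*Separability.* Decompose $\mathcal F=\bigoplus_\lambda\mathcal F_\lambda$ into indecomposable $\mathcal B$-module categories and choose simple objects $m_\lambda\in\mathcal F_\lambda$. The Frobenius algebra $A_\lambda=[m_\lambda,m_\lambda]$ has $\mathrm{Hom}(\mathbb 1,A_\lambda)=\Bbbk$. Its category of bimodules is semisimple [ENO, Thm. 2.18], so $\mu$ has a bimodule section.

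The space of bimodule maps $A_\lambda\to A_\lambda\otimes A_\lambda$ is $\mathrm{Hom}(A_\lambda,\mathbb 1)\cong\Bbbk$, so it is spanned by $\Delta$. Therefore $\mu\circ\Delta$ is a non-zero scalar $\omega_\lambda^{-1}$, and $m=\bigoplus_\lambda m_\lambda$ is a generator.

*Dimension.* All sums below run over simple objects. Regard $N\in\mathcal F_\lambda$ as an $A_\lambda$-module, so that $t(N)=\omega_\lambda\dim_{\mathcal B}N$. Decomposing the free modules in $\sum_X\dim X\cdot\dim(A_\lambda\otimes X)$ gives $\sum_N(\dim_{\mathcal B}N)^2=\dim A_\lambda\cdot\dim\mathcal B$. Hence
$$\sum_{N\in\mathcal F_\lambda}t(N)^2=\omega_\lambda\,t(m_\lambda)\dim\mathcal B .$$
Put $S_{ij}=\sum_{N\in\mathcal F_{ij}}t(N)^2$. Each $\mathcal F_\lambda$ lies in a single $\mathcal F_{ij}$, and then $\mathrm{tr}^r(\mathrm{id}_{m_\lambda})=t(m_\lambda)\tau_i^{-1}\,\mathrm{id}_{\mathbb 1_i}$. So the $\mathbb 1_i$-component of $\mathrm{tr}^r(\omega)$ is
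$$\frac{1}{\tau_i\dim\mathcal B}\sum_jS_{ij}.$$
For simple $Y\in\mathcal F_{jl}$, consider $\sum t(N)\,t(P)\dim\mathrm{Hom}(P,N\otimes Y)$ over $N\in\mathcal F_{ij}$ and $P\in\mathcal F_{il}$. Summing first over $P$, or first over $N$, gives
$$S_{ij}\,t(Y)/\tau_j=S_{il}\,t(Y)/\tau_l .$$
Since $S_{ii}=\tau_i^2\dim\mathcal F_{ii}$, we get $S_{ij}=\tau_i\tau_j\dim\mathcal F_{ii}$. Since $S_{ij}=S_{ji}$, the number $\dim\mathcal F_{ii}$ does not depend on $i$. Thus the dimension of $\mathcal F$ is the scalar (4.1).

Global dimensions of fusion categories are non-zero [ENO, Thm. 2.3]. So (4.1) is non-zero if and only if $\tau(\mathrm{id}_{\mathbb 1})\ne0$, and Theorem 3.5 applies. ∎

For $\mathcal B=\mathrm{vect}$ the functor $\Phi$ is no additional datum. Orbifold data for the trivial theory are thus exactly spherical multifusion categories with suitable weights, which is the converse of [CRS, Prop. 4.2].

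For modular $\mathcal B$ and simple $\mathcal A$, the orbifold TQFT is the Reshetikhin–Turaev theory of $\mathcal B_{\mathcal A}$ [CMRSS, Thm. 4.1]. By Theorem 3.7, the orbifold defined by $(\mathcal F,\Phi,\tau)$ is therefore the Reshetikhin–Turaev theory of $Z_{\mathcal B}(\mathcal F)^{\mathrm{rev}}$.

**Corollary 4.2.** Let $A$ be a simple $\Delta$-separable symmetric Frobenius algebra in $\mathcal B$ with $\dim A\neq0$.

(i) If $A$ is the algebra of an orbifold datum, then it is Morita equivalent to a commutative algebra.

(ii) $A$ is always a direct summand of the algebra of a simple orbifold datum.

*Proof.* (i) Here $\mathcal F$ is an indecomposable $\mathcal B$-module category. Since the $\mathcal F_{ij}$ are submodule categories, $\mathbb 1$ is simple. By the proof of Theorem 4.1 it is a generator. The algebra $[\mathbb 1,\mathbb 1]$ is commutative because $\Phi$ is central.

(ii) Give $\hat A=\mathbb 1\oplus A$ the weight $\omega=1\oplus s$, where $s\in\Bbbk^\times$ satisfies $1+s^2\dim A\neq0$. Let $\mathcal F$ be the indecomposable multifusion category of $\hat A$-bimodules, with the pivotal structure (2.1). Put $\Phi X=\hat A\otimes X$, with the right action passing over $X$ and the half-braiding induced by $c$. This functor is braided, and it is pivotal as in the proof of Proposition 3.4.

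The weight $\tau(z)=\mathrm{tr}_{\mathcal B}(\omega^2z)$ is spherical, since both $\tau(\mathrm{tr}^lf)$ and $\tau(\mathrm{tr}^rf)$ equal $\mathrm{tr}_{\mathcal B}(\omega_s\omega_tf)$. It has $\tau_1=1$ and $\tau_2=s^2\dim A$, so Theorem 4.1 applies. The $A$-$\mathbb 1$-bimodules form a summand $A\text{-mod}$ of $\mathcal F$. On this summand we choose the generator $A$. ∎

**Example 4.3.** It is asked in [CRS, Ex. 5.8] whether the algebra $A_{\mathrm E_7}$ for $\widehat{\mathfrak{sl}}(2)_{16}$ can be part of an orbifold datum. As noted there, its Morita class contains no commutative algebra. So it is never the whole algebra of an orbifold datum, but it does occur as a direct summand.

## 5 Non-semisimple modular categories

Let $\Bbbk$ be algebraically closed, let $\mathcal B$ be a finite ribbon tensor category, and let $\mathcal A$ be simple. Then $\mathcal F$ is an indecomposable finite multitensor category. Its centre is that of $\mathcal F_{11}$ [KZ], so it is a non-degenerate braided finite tensor category [EGNO, Sh1]. The subcategory $Z_{\mathcal B}(\mathcal F)$ is a finite tensor category too. *Modular* now means finite, ribbon and non-degenerate.

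**Theorem 5.1.** If $\mathcal B$ is modular, then $\mathcal B_{\mathcal A}$ is modular, and $Z(\mathcal F)\simeq\mathcal B\boxtimes\mathcal B_{\mathcal A}^{\mathrm{rev}}$ as braided categories.

*Proof.* We first recall that a braided tensor functor $\Psi$ between finite braided tensor categories is fully faithful if its source is non-degenerate. Let $I$ be the right adjoint, so that $I\Psi X\cong I(\mathbb 1)\otimes X$. Naturality of the braiding with respect to the counit $\Psi I(\mathbb 1)\to\mathbb 1$ shows that $I(\mathbb 1)$ is transparent. As $\mathrm{Hom}(\mathbb 1,I(\mathbb 1))=\Bbbk$, we get $I(\mathbb 1)\cong\mathbb 1$. So $\Psi$ is fully faithful, and its image is closed under subquotients [EGNO, Sect. 6.3].

Thus $\mathcal B$ is a tensor subcategory of $Z(\mathcal F)$. In a non-degenerate braided finite tensor category, such a subcategory equals its double centraliser. Moreover, its Frobenius–Perron dimension times that of its centraliser is that of the whole category [Sh1, Thm. 4.9].

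It follows that $Z_{\mathcal B}(\mathcal F)$ is non-degenerate, and it is ribbon by Theorem 3.7. The braided functor $\mathcal B\boxtimes Z_{\mathcal B}(\mathcal F)\to Z(\mathcal F)$ is then fully faithful, and it is an equivalence by comparing dimensions; cf. [LW]. ∎

To find obstructions we use the cohomology ring $H^*(\mathcal C)=\mathrm{Ext}^*_{\mathcal C}(\mathbb 1,\mathbb 1)$. Let $U\colon Z_{\mathcal B}(\mathcal F)\to\mathcal F$ be the forgetful functor. For $Z,W\in Z_{\mathcal B}(\mathcal F)$ and $f\colon UZ\to UW$, put
$$\mathrm{av}(f)=\kappa^{-1}\,\mathrm{ptr}^r_m\big(\gamma^W_m\circ(\omega\otimes f)\circ(\gamma^Z_m)^{-1}\big).$$
This operation commutes with composition by morphisms of $Z_{\mathcal B}(\mathcal F)$, and it fixes these morphisms.

**Lemma 5.2.** (i) $\mathrm{av}(f)$ is a morphism in $Z_{\mathcal B}(\mathcal F)$. (ii) $U$ preserves projective objects.

*Proof.* Let $\mathcal F_2=(A\otimes A)\text{-mod}$, and write $M\boxtimes N$ for the module formed from $M,N\in\mathcal F$. Bilinear functors on $\mathcal F\times\mathcal F$ extend to $\mathcal F_2$. In particular, $\mathcal F$ acts on $\mathcal F_2$ from the left through the first factor and from the right through the second.

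For $Q\in\mathcal F$ we get a bimodule functor $J_Q\colon\mathcal F_2\to\mathcal F$ with $J_Q(M\boxtimes N)=M\otimes Q\otimes N$. It is *balanced*: it respects the identifications of the left and the right action of $\Phi X$ with $\triangleleft X$. As in Theorem 3.7, the balanced bimodule endofunctors of $\mathcal F$ are the $L_Z$ with $Z\in Z_{\mathcal B}(\mathcal F)$.

The functor $J=J_{\mathbb 1}$ is given by $T$, viewed as a bimodule from $(A\otimes A,\omega\otimes\omega)$ to $(A,\omega)$. It therefore has a two-sided adjoint $J^\dagger$. Since $\mathcal F$ is rigid, each of the two adjunctions makes $J^\dagger$ a balanced bimodule functor by taking mates.

These two structures agree on the objects $\Phi X$, because the adjunction maps are $\mathcal B$-linear. On $m$ we compute them as in Lemma 3.1. For the right action the two mates are $\omega_{xyz}\alpha''$ and $\omega_y\bar\alpha'$. For the left action they are $\omega_{xyz}\bar\alpha''$ and $\omega_y\alpha'$. By (O6,7)\* and (O6,7), the structures agree on $m$, and hence on all objects. So all four adjunction maps of $J$ are bimodule transformations.

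(i) The half-braiding gives an isomorphism of bimodule functors $J_Z\cong L_ZJ$. Hence
$$L_Z\xrightarrow{\ \mathrm{coev}\ }L_ZJJ^\dagger\cong J_ZJ^\dagger\xrightarrow{\ J_f\ }J_WJ^\dagger\cong L_WJJ^\dagger\xrightarrow{\ \widetilde{\mathrm{ev}}\ }L_W$$
is a bimodule transformation. It is the right partial trace in $\mathcal B$ over $T$ with $\omega_1\omega_2\omega_0^{-1}$ inserted. This is also the right partial trace over $L$ with $L_\omega$ inserted. So the composite equals $\kappa L_{\mathrm{av}(f)}$, which proves (i).

(ii) Choose an epimorphism $Q\to\mathbb 1$ with $Q$ projective in $\mathcal F$. Then $J_QJ^\dagger\cong L_Z$ for some $Z\in Z_{\mathcal B}(\mathcal F)$. As $J^\dagger\mathbb 1$ is a retract of some $m\boxtimes(m\triangleleft X)$, the object $UZ$ is a retract of $m\otimes Q\otimes m\otimes\Phi X$. Hence it is projective. It is non-zero, since it maps onto $JJ^\dagger\mathbb 1$, which has $\mathbb 1$ as a retract by (O8).

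Every projective $P\in Z_{\mathcal B}(\mathcal F)$ is a retract of $P\otimes Z^*\otimes Z$. So $UP$ is projective. ∎

**Proposition 5.3.** The map $U^*\colon H^*(\mathcal B_{\mathcal A})\to H^*(\mathcal F)$ is injective, and its image contains the image of $\Phi^*\colon H^*(\mathcal B)\to H^*(\mathcal F)$.

*Proof.* Let $P_\bullet\to\mathbb 1$ be a projective resolution in $Z_{\mathcal B}(\mathcal F)$. By Lemma 5.2, $UP_\bullet$ is a projective resolution in $\mathcal F$, and $\mathrm{av}$ is a chain retraction of $\mathrm{Hom}_{\mathcal F}(UP_\bullet,\mathbb 1)$ onto $\mathrm{Hom}_{Z_{\mathcal B}(\mathcal F)}(P_\bullet,\mathbb 1)$. Thus $U^*$ is injective.

The half-braidings form a chain map $P_\bullet\otimes m\to m\otimes P_\bullet$ which lifts $\mathrm{id}_m$. So for $\zeta\in H^*(\mathcal F)$ we have
$$U^*\mathrm{av}(\zeta)=\kappa^{-1}\,\widetilde{\mathrm{ev}}_m\circ(\omega\otimes\zeta\otimes\mathrm{id}_{m^*})\circ\mathrm{coev}_m .$$
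Suppose that $\zeta$ is represented by the image under $\Phi$ of an extension in $\mathcal B$. Then $\sigma$ shows that $\mathrm{id}_m\otimes\zeta=\zeta\otimes\mathrm{id}_m$. The right-hand side is therefore $\kappa^{-1}\mathrm{tr}^r(\omega)\,\zeta=\zeta$. ∎

Now let $\Bbbk=\mathbb C$, and let $\mathcal S$ be the modular category of modules over the small quantum group $u_q(\mathfrak{sl}_2)$, for $q$ of odd order $\geq5$. We use two known facts.

- $H^*(\mathcal S)$ is the coordinate ring of the two-dimensional nilpotent cone $\mathcal N\subset\mathfrak{sl}_2$, with its three linear coordinates in degree $2$ [GK].
- $\mathrm{Ext}^*_{\mathcal S}(\mathbb 1,X)$ is finitely generated over $H^*(\mathcal S)$ for every $X$ [BNPP].

The second fact extends to Deligne powers of $\mathcal S$, by the Künneth formula for simple objects and induction on length. Let $\mathbb Z_3$ permute the factors of $\mathcal S^{\boxtimes3}$ cyclically, and put
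$$\mathcal C=Z(\mathcal S^{\boxtimes3}),\qquad\mathcal D=Z(\mathcal S^{\boxtimes3}\rtimes\mathbb Z_3).$$

**Theorem 5.4.** The categories $\mathcal C$ and $\mathcal D$ are modular, and $\mathcal C\simeq\mathcal D_{\mathcal A}$ for an orbifold datum $\mathcal A$ in $\mathcal D$. There is no orbifold datum $\mathcal A'$ in $\mathcal C$ with $\mathcal C_{\mathcal A'}\simeq\mathcal D$, even as tensor categories.

*Proof.* The category $\mathcal C\simeq(\mathcal S\boxtimes\mathcal S^{\mathrm{rev}})^{\boxtimes3}$ is modular. The category $\mathcal D$ is non-degenerate, pivotal and $\mathbb Z_3$-graded. Its neutral component $\mathcal D_0$ consists of objects of $\mathcal C$ with a compatible half-braiding for the generator of $\mathbb Z_3$. So $\mathcal D_0$ is the equivariantisation $\mathcal C^{\mathbb Z_3}$.

The ratio of the left and right twists is a monoidal automorphism of $\mathrm{Id}_{\mathcal D}$ which is trivial on $\mathcal D_0$. It is thus a character of $\mathbb Z_3$. Rescaling the pivotal structure by a character changes this ratio by its square. As $3$ is odd, we can make $\mathcal D$ ribbon without changing $\mathcal D_0$.

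Let $K\in\mathrm{Rep}(\mathbb Z_3)\subset\mathcal D_0$ be the algebra of functions on $\mathbb Z_3$, and let $\mathcal A$ be the datum of Example 3.6(iii). An object of $Z_{\mathcal D}(K\text{-mod})$ is a $K$-module whose half-braiding is prescribed on free modules. This prescription is natural with respect to all module maps if and only if the module is local. So $\mathcal D_{\mathcal A}$ is the category of local $K$-modules, as in [MR, Sect. 4.1].

A character $\chi$ has monodromy $\chi(g)^{\pm1}$ with $\mathcal D_g$. Hence the local modules are the $K$-modules in $\mathcal D_0=\mathcal C^{\mathbb Z_3}$, and these form $\mathcal C$.

For the last statement, note that $H^*(\mathcal C)=\mathbb C[\mathcal N^6]$ is generated in degree $2$. Since $\mathcal D_0$ is a direct summand of $\mathcal D$, we have $H^*(\mathcal D)=\mathbb C[\mathcal N^6]^{\mathbb Z_3}$, where $\mathbb Z_3$ permutes the six factors in two free orbits. Thus $\dim H^2(\mathcal D)=6$, while $H^*(\mathcal D)$ has Krull dimension $12$.

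Suppose that $\mathcal C_{\mathcal A'}\simeq\mathcal D$, and let $\mathcal F$ be the spherical category of the simple datum $\mathcal A'$. The functor $\Phi$ and its right adjoint $[\mathbb 1,-]$ are exact. So $H^*(\mathcal F)\cong\mathrm{Ext}^*_{\mathcal C}(\mathbb 1,[\mathbb 1,\mathbb 1])$ is a finitely generated $H^*(\mathcal C)$-module.

By Proposition 5.3, $\Phi^*H^2(\mathcal C)$ has dimension at most $6$. Hence $H^*(\mathcal F)$ is finitely generated over a polynomial ring in six variables, and $\dim H^n(\mathcal F)=O(n^5)$. But $H^*(\mathcal F)$ contains $H^*(\mathcal D)$, whose graded pieces in even degree $n$ grow like $n^{11}$. This is a contradiction. ∎

Both categories in Theorem 5.4 are centres, so they are Witt equivalent. The theorem shows that condensation inversion [Mu] fails without semisimplicity, and that "being an orbifold of" is then no longer a symmetric relation.
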